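\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{Ex}[Lem]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\Gh}{\hat{\mathsf{G}}}
\newcommand{\Xh}{\hat{X}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\BP}[1]{BP\langle #1\rangle}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\nr}{\mathrm{nr}}

\begin{document}
\title[Trivial twists]{Trivial twists of Real elliptic cohomology and Real Morava $E$-theory}
\author{Claude}
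\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which degree $n+2$ twists of Real Morava $E$-theory of height $n$ are trivial, at all heights and primes and over any base. The complete obstruction is an iterated Bockstein in Real $\BP{n-1}$-cohomology. For supersingular elliptic curves, a degree four twist is trivial precisely when it is, $p$-locally, the second Chern class of a Real vector bundle. We deduce a criterion for orientability in elliptic cohomology. For a finite group, we show that the twists detected by elliptic cohomology but not by quasi-elliptic cohomology are measured by the third unramified cohomology of the field of invariants.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and motivation}

Complex $K$-theory is twisted by degree three integral cohomology, and a twist is trivial only if its class vanishes. The same is true of $KR$-theory. One chromatic level higher, the string orientation \cite{AHR} twists elliptic cohomology by classes of degree four \cite{ABG}. Sati and Westerland twisted Morava $E$-theory of height $n$ by classes of degree $n+2$ \cite{SW}. For a finite group $\G$, classes in $H^4(B\G;\Z)$ twist quasi-elliptic cohomology \cite{HSp}, which describes equivariant elliptic cohomology at the Tate curve \cite{DL}. Huan and Young constructed the Real form of the twisted quasi-elliptic theory and asked about Real forms of elliptic cohomology more generally \cite{HY}.

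These constructions do not say when two classes give different theories. Beyond height one, different classes can give the same theory. For example, a complex orientation of an elliptic cohomology theory trivializes the twist by $c_2(V)$ for each $SU$-bundle $V$.

In the other direction, primary obstructions are known. Kriz and Sati identified $W_7$ as the first obstruction to orienting a spin manifold for elliptic cohomology at the prime $2$, and showed that it is the only one in low dimensions \cite{KS}. Sati and Westerland found the class $Q_{n-1}\cdots Q_1\alpha$ in the first differential of twisted Morava $K$-theory \cite{SW}. Following Devalapurkar, Debray and Yu showed that a string$^h$ structure suffices for orientability with respect to $tmf_1(N)$, and compared this with the condition $W_7=0$ \cite{DY}.

In this paper we find the complete obstruction, in the Real setting, and use it to measure how much of a twist is lost at the Tate curve.

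\subsection*{Main results}

Let $E$ be a Morava $E$-theory of height $n\geq 1$ at a prime $p$, with the action of $C_2$ by the formal inverse. Let $X\to\Xh$ be a double cover, with sign character $\pi$. The Real $E$-theory of $X$ is twisted by $H^{n+2}(\Xh;\Z_p(n))$, where $\Z_p(n)$ is the local system with monodromy $\pi^n$. A trivial cover gives ordinary twisted $E$-theory of $\Xh$.

Write $\rho$ for the regular representation of $C_2$ and put $\mu=1+p+\cdots+p^{n-1}$. The Bocksteins for $v_1,\dots,v_{n-1}$ compose to an operation
\[
\delta: H^{n+2}(\Xh;\Z_p(n))\longrightarrow \BP{n-1}^{\mu\rho+1}(X)
\]
with values in $p$-complete Real $\BP{n-1}$-cohomology. It lifts $Q_{n-1}\cdots Q_1$.

\begin{thmIntro}[Theorem \ref{thm:main}]\label{A}
For every CW complex $\Xh$, the twist of Real $E$-theory by $\alpha$ is trivial if and only if $\delta(\alpha)=0$.
\end{thmIntro}

Since twists are additive, $\delta(\alpha)$ is a complete invariant of the twist. For $n=1$, the map $\delta$ is the identity. For $n=2$, the criterion has a geometric form.

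\begin{thmIntro}[Theorem \ref{thm:ell}]\label{B}
Let $E$ be the elliptic cohomology theory of the universal deformation of a supersingular elliptic curve in characteristic $p$. Let $\Xh$ be a finite complex and $\alpha\in H^4(\Xh;\Z)$. The string twist of Real $E$-theory by $\alpha$ is trivial if and only if $N\alpha$ is the second Chern class of a Real vector bundle on $X$ for some $N$ prime to $p$.
\end{thmIntro}

This determines the trivial twists of $TMF[\frac16]$, $TMF(N)$ and $TMF_1(N)$ (Corollary \ref{cor:tmf}). It also gives a height two analogue of the theorem that a bundle is $KU$-orientable precisely when it is spin$^c$: a bundle on a finite complex is $TMF_1(3)$-orientable precisely when it is string$^h$ (Corollary \ref{cor:or}).

In Section \ref{sec:groups} we compare with the Tate curve.

\begin{thmIntro}[Theorem \ref{thm:groups}]\label{C}
Let $\G$ be a finite group with a faithful complex representation $W$. The classes in $H^4(B\G;\Z)$ whose twists are trivial at all supersingular curves are the algebraic classes. They form a subgroup of the classes whose twists of quasi-elliptic cohomology are trivial, and the quotient is $H^3_{\nr}(\C(W)^{\G};\Q/\Z)$.
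\end{thmIntro}

The last group is an obstruction in Noether's problem, and it can be non-zero \cite{Pe}. Thus there are twists of elliptic cohomology which the Tate curve does not see.

We note two limits of scope. Twists of $E$ are considered on spaces, so for a finite group we treat the Borel theory. Also, for $TMF$ itself at the primes $2$ and $3$ we obtain only a necessary condition for triviality.

The proof of Theorem \ref{A} rests on Wilson's theorem that $\Omega^\infty\Sigma^{2\mu}\BP{n-1}$ is irreducible \cite{Wi}. The map from $K(\Z,n+1)$ to this space was studied by Tamanoi \cite{Ta} and by Ravenel, Wilson and Yagita \cite{RWY}. The method of lifting Hopf ring generators to Real classes, used in Section \ref{sec:even}, comes from Kitchloo--Wilson \cite{KW} and Hill--Hopkins \cite{HH}. The underlying evenness statement for Landweber exact spectra goes back to Hopkins and Hunton \cite{HoHu}. The last step of Theorem \ref{C} is a theorem of Saltman and Peyre.

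\section{Preliminary material}\label{sec:prelim}

Fix a prime $p$ and an integer $n\geq1$. Actions of $C_2$ and equivariant maps are understood in the homotopy coherent (Borel) sense.

\subsection{Spectra with involution}

Let $R$ be a spectrum with $C_2$-action and $X\to\Xh$ a double cover. We write $R^V(X)$ for the group of homotopy classes of equivariant maps $X_+\to\Sigma^VR$. A class in $\pi_{2j}R$ is called \emph{Real} if it underlies an equivariant map $S^{j\rho}\to R$. We let $C_2$ act on $MU$, $ku$, $BU$ and $\C P^\infty$ by complex conjugation. Every class in $\pi_{2j}MU$ is Real \cite{HK}.

Let $E$ be the Lubin--Tate spectrum of a formal group of height $n$ over $k=\overline{\F}_p$, with $C_2$ acting through the formal inverse. Let $\m\subset E_0$ be the maximal ideal and $\kappa=E/\m$. This is an associative $E$-algebra and, as a spectrum, a sum of even suspensions of $K(n)$. We use two facts.
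\begin{itemize}
\item[(E1)] There is an equivariant complex orientation $MU\to E$, and every class in $\pi_{2j}E$ is Real. For $p=2$ this is due to Hahn and Shi \cite{HS}. For odd $p$ it follows by averaging.
\item[(E2)] A map of $K(n)$-local $E$-modules is an equivalence if it becomes one after applying $\kappa\otimes_E-$ \cite{HoSt}.
\end{itemize}

\subsection{Twists}\label{sec:twists}

Let $K=K(\Z_p,n+1)$, with $C_2$ acting by $(-1)^n$. By Ravenel--Wilson \cite{RW2} and Hopkins--Lurie \cite{HL}, the homology $\kappa_*K$ is even and $E^0(K)\simeq E_0[\![x]\!]$ is the ring of functions on a formal group of height one. Moreover, the maps
\begin{equation}\label{eq:cup}
(B\Z/p^r)^n\longrightarrow K(\Z/p^r,n)\longrightarrow K,\qquad r\geq1,
\end{equation}
given by the cup product and the Bockstein, are jointly injective on $E^0$. A \emph{coordinate} is a generator of the ideal $\tilde E^0(K)=(x)$.

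Since $k$ is algebraically closed, this formal group is multiplicative. Hence the $\mathbb{E}_\infty$-algebra $A=L_{K(n)}E[K]$ has $\pi_0A\simeq C(\Z_p,E_0)$. By (E2), it is the $K(n)$-localization of the colimit of the finite products $E^{\Z/p^r}$. It follows that the space of infinite loop maps $\chi:K\to GL_1E$ is discrete and isomorphic to $\Z_p$; compare \cite{SW}. We call $\chi$ \emph{primitive} if $\chi-1\in \tilde E^0(K)$ is a coordinate. The primitive maps correspond to $\Z_p^\times$.

The involution of $E$ acts on $E^0(B\Z/p^r)$ in the same way as inversion of $\Z/p^r$. Since \eqref{eq:cup} is multilinear, it acts on $E^0(K)$ in the same way as $(-1)^n$. Each $\chi$ is therefore fixed by $C_2$ and, by discreteness, is canonically equivariant.

A class $\alpha\in H^{n+2}(\Xh;\Z_p(n))$ is an equivariant map $X\to BK$. Composing with $B\chi$ gives an equivariant local system $E_\alpha$ of free rank one $E$-modules on $X$. Its equivariant sections form the twisted Real $E$-cohomology of $X$.

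\begin{Def}
The twist by $\alpha$ is \emph{trivial} if $E_\alpha$ has an equivariant section which generates every fibre. Such a section is a \emph{trivialization}.
\end{Def}

Equivalently, $E_\alpha$ is equivalent to the untwisted system. Twists are taken with respect to a primitive $\chi$ unless we say otherwise. Multiplying $\chi$ by $p^r$ has the same effect as multiplying $\alpha$ by $p^r$.

\subsection{Wilson spaces}

Let $\BP{i}$ be the $p$-completed truncated Brown--Peterson spectrum. It is the completion of a quotient of $MU_{(p)}$ by Real classes, and so has a $C_2$-action. There are equivariant cofibre sequences
\[
\Sigma^{(p^i-1)\rho}\BP{i}\xrightarrow{v_i}\BP{i}\longrightarrow\BP{i-1}\xrightarrow{\delta_i}\Sigma^{(p^i-1)\rho+1}\BP{i},
\]
with $\BP{0}=H\Z_p$. Since $K=\Omega^\infty\Sigma^{n\rho-n+1}H\Z_p$, the composition $\delta_{n-1}\cdots\delta_1$ defines an equivariant infinite loop map
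\[
\delta:K\longrightarrow Y:=\Omega^\infty\Sigma^{\mu\rho}\BP{n-1}.
\]
Its delooping is the operation $\delta$ of the introduction. The space $Y$ is $(2\mu-1)$-connected, and we call a generator $S^{2\mu}\to Y$ of $\pi_{2\mu}Y=\Z_p$ its \emph{bottom cell}. Up to a unit, $\delta$ pulls the mod $p$ fundamental class of $Y$ back to $Q_{n-1}\cdots Q_1$ of that of $K$ \cite{Ta}. We often use the inequality
\begin{equation}\label{eq:range}
2\mu\leq 2p^n-2.
\end{equation}

\begin{Thm}[Wilson {\cite{Wi}}]\label{thm:wilson}
\leavevmode
\begin{enumerate}
\item[(i)] For $1\leq j\leq\mu$, the map $\Omega^\infty\Sigma^{2j}MU\to\Omega^\infty\Sigma^{2j}\BP{n-1}$ is surjective on mod $p$ homology.
\item[(ii)] A map $Y\to Y$ which is an isomorphism on $\pi_{2\mu}$ is an equivalence.
\end{enumerate}
\end{Thm}

Wilson proves (ii) for the $p$-local space $Y'$ whose completion is $Y$. The complete form follows by approximation. The space $Y'$ has finite type, even cells and even homotopy groups. On a skeleton of $Y'$, maps to $Y$ form the completion of the finitely generated $\Z_{(p)}$-module of maps to $Y'$, and adding a sufficiently $p$-divisible map does not change the effect on mod $p$ homology. So, in any given range, a map $Y\to Y$ agrees on mod $p$ homology with a map from a skeleton of $Y'$ to $Y'$. The latter extends over $Y'$ by evenness, and Wilson's theorem applies to it.

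\section{Trivial twists of Real Morava $E$-theory}\label{sec:main}

\subsection{Real even spaces}\label{sec:even}

\begin{Def}
A space $W$ with $C_2$-action is \emph{Real even} if $H_*(W;\F_p)$ is concentrated in even degrees and every class in it is the image of a Real class in $\pi_*(MU\wedge W_+)$.
\end{Def}

\begin{Lem}\label{lem:lift}
Let $W$ be Real even. Every class in $H^{2j}(W;\Z_p)$ or $H^{2j}(W;\F_p)$ is the reduction of an equivariant map $W\to\Omega^\infty\Sigma^{j\rho}MU^\wedge_p$.
\end{Lem}

\begin{proof}
Real lifts of a homogeneous basis of $H_*(W;\F_p)$ define an equivariant $MU$-module map
\begin{equation}\label{eq:basis}
\bigoplus_i\Sigma^{j_i\rho}MU\longrightarrow MU\wedge W_+.
\end{equation}
Both sides are bounded below, and the map is an equivalence after tensoring with $H\F_p$ over $MU$. So it is a $p$-adic equivalence. A cohomology class of degree $2j$ is determined by its values on the basis elements with $j_i=j$. Lift these values to $\Z_p$ and use them to map the corresponding summands to $\Sigma^{j\rho}MU^\wedge_p$. Send the other summands to zero.
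\end{proof}

\begin{Lem}\label{lem:examples}
The following spaces are Real even: $\Omega^\infty E$, $BSU$, and $\Omega^\infty\Sigma^{j\rho}\BP{n-1}$ for $1\leq j\leq\mu$.
\end{Lem}

\begin{proof}
The images of Real classes in mod $p$ homology are closed under sums, external products and pushforward along equivariant maps. The space $\C P^\infty$ is Real even because $MU$ is Real oriented.

Put $W_j=\Omega^\infty\Sigma^{j\rho}MU$ for $j\in\Z$. By \cite{RW1}, the Hopf ring $H_*(W_\bullet;\F_p)$ is even. It is generated by the classes of points and by the image of the orientation $\C P^\infty\to W_1$. Each component of $W_j$ contains a homotopy fixed point, since the classes in $\pi_*MU$ are Real. The orientation and the maps defining the two Hopf ring products are equivariant. Hence each $W_j$ is Real even.

Theorem \ref{thm:wilson}(i) now gives the claim for $\BP{n-1}$. The homology of $BU$ is generated by that of $\C P^\infty$, and $V\mapsto V-\det V+1$ is an equivariant retraction of $BU$ onto $BSU$. This gives the claim for $BSU$.

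Finally, a homology class of $\Omega^\infty E$ is carried by a map from a finite complex $Z$. By Landweber exactness, this element of $E^0(Z)$ has the form $\sum_ia_im_i$, with $m_i\in MU^{2j_i}(Z)$ and $a_i\in\pi_{2j_i}E$. So the map factors through the map $\prod_iW_{j_i}\to\Omega^\infty E$ defined by the $a_i$. By (E1), the latter can be chosen equivariant.
\end{proof}

\subsection{The bottom cell}

In this subsection we ignore the involution.

\begin{Lem}\label{lem:bottom}
Let $g\in\tilde E^0(Y)$. Then $\delta^*g$ is a coordinate if and only if the restriction of $g$ to the bottom cell is a unit in $\pi_{2\mu}E$.
\end{Lem}

\begin{proof}
Let $B^{(j)}$ be the $j$-skeleton of $B\Z/p$, with one cell in each dimension, and put
\[
T=B^{(2)}\times B^{(2p)}\times\cdots\times B^{(2p^{n-1})}.
\]
This complex has dimension $2\mu$ and a single top cell. Let $m:T\to K$ be the restriction of \eqref{eq:cup} with $r=1$, and consider the $E_0$-linear map
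\[
\ell:\tilde E^0(K)\xrightarrow{m^*}E^0(T)\longrightarrow\kappa^0(T).
\]

The map $\ell$ kills $\m\tilde E^0(K)$. It also kills $(x^2)$. Indeed, the cup product is null on $\{*\}\times(B\Z/p)^{n-1}$, so the pullback of $x$ is divisible by the Euler class of the first factor, and the square of that class vanishes on $B^{(2)}$. Thus $\ell$ factors through the one dimensional $k$-vector space spanned by $x$.

Since $Y$ is $(2\mu-1)$-connected, $\delta\circ m$ is the collapse $T\to S^{2\mu}$ followed by $d$ times the bottom cell, for some $d\in\Z_p$. Let $y_i\in H^1$ be the generator of the $i$th factor and $x_i=Q_0y_i$. The mod $p$ fundamental class of $Y$ pulls back to a unit multiple of
\[
Q_{n-1}\cdots Q_1Q_0(y_1\cdots y_n)=\pm\det\big(x_i^{p^{j-1}}\big)_{1\leq i,j\leq n}.
\]
On $T$, only the diagonal term $x_1x_2^p\cdots x_n^{p^{n-1}}$ survives, and it is non-zero. So $d$ is a unit.

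The differentials in the Atiyah--Hirzebruch spectral sequence for $\kappa$ have length at least $2p^n-1$. By \eqref{eq:range}, the spectral sequence for $T$ collapses, and $\tilde\kappa^0(S^{2\mu})\to\kappa^0(T)$ is injective. Therefore $\ell(\delta^*g)\neq0$ precisely when $g$ is a unit on the bottom cell.

Such classes $g$ exist by Lemmas \ref{lem:lift} and \ref{lem:examples}. Hence $\ell\neq0$, and $\ell$ is non-zero exactly on the coordinates.
\end{proof}

Let $F$ be the fibre of $B\delta:BK\to BY$. It is the homotopy quotient of $Y$ by $K$, and there is a fibration $Y\to F\to BK$. Every map $\chi$ defines a twist on $F$, which is tautologically trivial on $Y$. A trivialization $s$ on $F$ with value $1$ at the base point thus restricts to a unit $f_s\in E^0(Y)$. The further restriction $\delta^*f_s$ is the monodromy of the twist around $K=\Omega BK$, namely $\chi^{\pm1}$. Lemma \ref{lem:bottom} gives the following.

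\begin{Cor}\label{cor:prim}
Let $\chi$ be arbitrary and $s$ a trivialization of its twist on $F$, with value $1$ at the base point. Then $\chi$ is primitive if and only if $f_s-1$ is a unit on the bottom cell.
\end{Cor}

\subsection{The universal trivialization}

\begin{Prop}\label{prop:suff}
The twist on $F$ has an equivariant trivialization with value $1$ at the base point.
\end{Prop}

\begin{proof}
Let
\[
M=L_{K(n)}\big(E[Y]\otimes_{E[K]}E\big),
\]
where $E[K]$ acts on $E$ through $\chi^{\pm1}$, be the $K(n)$-local Thom module of the twist. The base point gives an equivariant map $E\to M$. As $F$ is connected, it suffices to find an equivariant $E$-linear retraction of this map.

By Lemma \ref{lem:bottom}, the image of the ring map $\delta^*:E^0(Y)\to E_0[\![x]\!]$ contains a coordinate, and so is dense. Dually, $\kappa_0K\to\kappa_0Y$ is injective.

The map $A\to E$ is evaluation at a point of $\Z_p$. Let $e_r\in\pi_0A$ be the characteristic function of the ball of radius $p^{-r}$ about that point. By (E2), $E$ is the $K(n)$-localization of the colimit of the algebras $A[e_r^{-1}]$. Hence
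\[
\pi_*(\kappa\otimes_EM)=\operatorname*{colim}_r\,e_r\cdot\kappa_*Y.
\]
This is a quotient of $\kappa_*Y$, so it is even. The image of $1$ is non-zero, because each $e_r$ is non-zero in $\kappa_0K$ and therefore in $\kappa_0Y$.

Apply \eqref{eq:basis} to $W=Y$. Together with the equivariant orientation and a Real unit of $\pi_2E$, it shows that $\kappa_0Y$ is spanned by equivariant maps $S^0\to E[Y]$. Choose some of these, including the base point, whose images form a basis of $\pi_0(\kappa\otimes_EM)$. They define an equivariant map
\[
L_{K(n)}\bigoplus E\longrightarrow M,
\]
which is an equivalence by (E2). Projection to the summand of the base point is the required retraction.
\end{proof}

\subsection{The criterion}

\begin{Thm}\label{thm:main}
Let $X\to\Xh$ be a double cover of a CW complex and let $\alpha\in H^{n+2}(\Xh;\Z_p(n))$. The twist by $\alpha$ is trivial if and only if $\delta(\alpha)=0$.
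\end{Thm}

\begin{proof}
If $\delta(\alpha)=0$, then $\alpha$ lifts equivariantly to $F$, and Proposition \ref{prop:suff} applies.

Conversely, let $s_X$ be a trivialization on $X$. We may assume that $\Xh$ is connected. Put $P=X\times_{BK}F$, so that $P\to X$ is the equivariant principal $Y$-fibration classified by $\delta(\alpha)$. We construct an equivariant section of it.

On $P$, the twist has two trivializations: $s_X$ and the trivialization $s$ of Proposition \ref{prop:suff}. Their ratio is an equivariant map
\[
c:P\longrightarrow\Omega^\infty E.
\]
On the fibre over a point $x_0\in X$, it restricts to $af_s$ for some $a\in E_0^\times$. By Corollary \ref{cor:prim}, the image of the bottom cell under $c$ is a unit $b$ in $\pi_{2\mu}(\Omega^\infty E,a)=\pi_{2\mu}E$.

We claim that $b$ has non-zero mod $p$ Hurewicz image. It is non-zero in $\pi_{2\mu}\kappa$, so some map $E\to\Sigma^{2\mu}K(n)$ sends $b$ to a generator. By \eqref{eq:range}, the components of $\Omega^\infty\Sigma^{2\mu}K(n)$ are $(2\mu-1)$-connected, with $\pi_{2\mu}=\F_p$. Their fundamental classes pull back to a class $h\in H^{2\mu}(\Omega^\infty E;\F_p)$ which is non-zero on $b$. This proves the claim.

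By Lemmas \ref{lem:lift} and \ref{lem:examples}, the class $h$ lifts to an equivariant map
\[
r:\Omega^\infty E\longrightarrow\Omega^\infty\Sigma^{\mu\rho}MU^\wedge_p\longrightarrow Y.
\]
The restriction of $r\circ c$ to the fibre over $x_0$ is a self-map of $Y$ which is an isomorphism on $\pi_{2\mu}$. By Theorem \ref{thm:wilson}(ii), it is an equivalence. Since $\Xh$ is connected, the equivariant map
\[
(\mathrm{pr},\,r\circ c):P\longrightarrow X\times Y
\]
over $X$ is an equivalence on every fibre, and hence an equivalence. The base point of $Y$ now gives an equivariant section of $P\to X$. Therefore $\delta(\alpha)=0$.
\end{proof}

\begin{Ex}
Take the trivial cover of $B(\Z/p)^{n+1}$, and let $\alpha$ be the Bockstein of $y_1\cdots y_{n+1}$. Then $Q_{n-1}\cdots Q_1\alpha\neq0$, so the twist is non-trivial. Since $E_0$ is local, it follows that every $\alpha$-twisted class of degree zero restricts at a point to an element of $\m$.
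\end{Ex}

\section{Real elliptic cohomology}\label{sec:ell}

Let $C$ be a supersingular elliptic curve over $k$ and $E$ the Lubin--Tate spectrum of its formal group. There is an $\mathbb{E}_\infty$-map $TMF\to E$ which is invariant under $-1\in\mathrm{Aut}(C)$.

The string orientation determines an infinite loop map $K(\Z,4)\to BGL_1TMF$, the \emph{string twist} \cite{ABG}. Along $\lambda=\frac{p_1}{2}:BSpin\to K(\Z,4)$, it pulls back to the twist defined by the universal spherical fibration. Passing to $E$ gives one of the maps $\chi$ of Section \ref{sec:twists}, with $n=2$.

The local system $\Z_p(2)$ is constant. So Real elliptic cohomology is twisted by cohomology with untwisted coefficients, in agreement with the twists of Real quasi-elliptic cohomology in \cite{HY}.

\subsection{The string twist is primitive}

Choose a Weierstrass equation for the universal deformation of $C$, with coordinates $x,y$, invariant differential $\omega$ and the usual coefficient $b_2$. We use $\omega$ to identify each $\pi_{2j}E$ with $E_0$. The parameter $t=-x/y$ defines a complex orientation. Let $z=\int\omega$ and let $D=d/dz$ be the invariant derivation.

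The characteristic series of the string orientation is the Weierstrass function $\sigma(z)$ \cite{AHR}, which satisfies
\[
D^2\log\sigma=-\Big(x+\frac{b_2}{12}\Big).
\]
Let $a$ and $b$ be the coefficients of $t^{p-1}dt$ in $\omega$ and $x\omega$, reduced modulo $\m$. Then $a$ is the Hasse invariant of $C$, so $a=0$. The next lemma is classical.

\begin{Lem}\label{lem:cartier}
We have $b\neq0$.
\end{Lem}

\begin{proof}
The Cartier operator sends $\omega$ and $x\omega$ to regular differentials on $C$, with leading coefficients $a^{1/p}$ and $b^{1/p}$. If $b=0$, both vanish. Then $\omega=dg_1$ and $x\omega=dg_2$ for functions $g_1,g_2$ which are regular away from the origin.

After subtracting $p$th powers, their polar parts are $c_1t^{-p}$ and $-t^{-1}+c_2t^{-p}$. Here $c_1\neq0$, because $g_1$ is not constant. So $g_2-(c_2/c_1)g_1$ has a single, simple pole. This is impossible on a curve of genus one.
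\end{proof}

\begin{Prop}\label{prop:string}
The string twist of $E$ is primitive.
\end{Prop}

\begin{proof}
For $n=2$ we have $F=\Omega^\infty\Sigma^4\BP{1}$ and $2\mu=2p+2$. The Adams splitting gives a map $F\to BSU^\wedge_p$ over $K(\Z_p,4)$ which is an isomorphism on $\pi_{2p+2}$. The complex orientation trivializes the string twist on $BSU$, hence on its completion, and hence on $F$. The resulting class $f_s$ is pulled back from the ratio of the complex and string Thom classes on $BU\langle6\rangle$. In terms of Chern roots, this ratio is $\prod_it(z_i)/\sigma(z_i)$.

For the generator of $\tilde K(S^{2j})$, the sum $\sum_iz_i^j$ is $j!$ times a generator. So, up to a unit, the value of $f_s-1$ on the bottom cell is
\[
D^{p+1}\log(t/\sigma)\big|_{z=0}=(D^{p-1}h)(0),\qquad h:=D^2\log t+x\in E_0[\![t]\!].
\]

We compute this modulo $\m$. Since $a=0$, integrating the first $p-1$ terms of $\omega$ gives a parameter $w=t+\cdots$ with $\omega=(1+O(w^p))\,dw$. In characteristic $p$ we have $w^p=t^p(1+O(t^p))$. Therefore
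\[
(D^{p-1}h)(0)=(p-1)!\operatorname{Res}\frac{h\,\omega}{w^p}=-\operatorname{Res}\frac{h\,\omega}{t^p}.
\]
Now $h\omega=d(D\log t)+x\omega$, and an exact form has no $t^{p-1}dt$ term. The value is thus $-b$, which is non-zero by Lemma \ref{lem:cartier}. Corollary \ref{cor:prim} completes the proof.
\end{proof}

\subsection{Second Chern classes}

Let $\Ch(X)\subset H^4(\Xh;\Z)$ be the subgroup of classes which lift equivariantly along $c_2:BSU\to K(\Z,4)$. The bundles $V$ and $V-\det V$ have the same second Chern class. So, when $\Xh$ is finite, $\Ch(X)$ is the set of second Chern classes of Real vector bundles on $X$. For the trivial cover, it is the set of second Chern classes of complex bundles on $\Xh$.

\begin{Thm}\label{thm:ell}
Let $\alpha\in H^4(\Xh;\Z)$. The string twist of Real $E$-theory by $\alpha$ is trivial if and only if $\alpha$ lifts equivariantly to $BSU^\wedge_p$. If $\Xh$ is finite, this holds if and only if $N\alpha\in\Ch(X)$ for some $N$ prime to $p$.
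\end{Thm}

\begin{proof}
By Theorem \ref{thm:main} and Proposition \ref{prop:string}, the twist is trivial precisely when $\alpha$ lifts equivariantly to $F=\Omega^\infty\Sigma^{2\rho}\BP{1}$. We compare $F$ with $BSU^\wedge_p=\Omega^\infty\Sigma^{2\rho}ku^\wedge_p$.

Both spaces are Real even by Lemma \ref{lem:examples}. By Lemma \ref{lem:lift}, the fundamental class of either one lifts to an equivariant map to $\Omega^\infty\Sigma^{2\rho}MU^\wedge_p$. After a translation, we may take this map to be pointed. Composing with $MU\to ku$ or $MU\to\BP{1}$ gives pointed equivariant maps between $F$ and $BSU^\wedge_p$ in both directions.

A pointed equivariant map from a $3$-connected space to $K(\Z_p,4)$ is determined by its underlying class. So both maps lie over $K(\Z_p,4)$, which proves the first statement.

If $\Xh$ is finite, then $ku^{2\rho}(X)$ is finitely generated, and its completion is the group of equivariant maps $X\to BSU^\wedge_p$. The condition becomes $\alpha\in\Ch(X)\otimes\Z_p$. Since $H^4(\Xh;\Z)$ is finitely generated, the second statement follows.
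\end{proof}

\begin{Ex}
Let $p=2$, let $X\to\Xh$ be the universal cover of $BC_2$, and let $\alpha$ generate $H^4(BC_2;\Z)$. The underlying twist on $X$ is trivial, since $X$ is contractible. The $2$-adic Real $K$-theory of $X$ is $\pi_0KO^\wedge_2$, which is detected by the rank, so all Real second Chern classes vanish. The Real twist is therefore non-trivial. This agrees with the differential on $u_{2\sigma}^2$ in \cite{HS}.
\end{Ex}

In the next two results the cover is trivial, and we write $Z$ for its base.

\begin{Cor}\label{cor:tmf}
Let $R$ be $TMF(N)$ with $N\geq3$, or $TMF_1(N)$ with $N\geq2$, or $TMF[\frac1N]$ with $N=6$. Let $Z$ be a finite complex. The twist of $R$ by $\alpha\in H^4(Z;\Z)$ is trivial if and only if $N^j\alpha\in\Ch(Z)$ for some $j$.
\end{Cor}

\begin{proof}
For each $p\nmid N$, the ring $R$ maps to a theory $E$ as above. So the condition is necessary, by Theorem \ref{thm:ell} and finite generation.

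Conversely, $R$ is even and hence complex orientable, so the twist by $N^j\alpha$ is trivial. The string twist takes values in $[Z,BSL_1R]$, which is a $\Z[\frac1N]$-module. So the twist by $\alpha$ is trivial.
\end{proof}

A real vector bundle is \emph{string$^h$} if its sum with some complex bundle is string \cite{DY}.

\begin{Cor}\label{cor:or}
Let $p=2$ and let $R$ be one of $tmf_1(3)$, $TMF_1(3)$ and $E$. A real vector bundle $V$ on a finite complex $Z$ is $R$-orientable if and only if it is string$^h$.
\end{Cor}

\begin{proof}
Complex bundles and string bundles are $R$-orientable, which gives sufficiency. Conversely, an $R$-orientable bundle $V$ is $E$-orientable.

The $2$-completion of $KU\wedge E$ is the completion of a free $KU$-module having $1$ as a basis element. This gives a unital map $E\to KU^\wedge_2$, so $V$ has a $2$-adic $K$-theory Thom class. Hence $w_1(V)=0$ and $W_3(V)=0$. After adding a complex line bundle, we may assume that $V$ is spin.

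The twist by $\lambda(V)$ is then trivial. By Theorem \ref{thm:ell}, an odd multiple of $\lambda(V)$ lies in $\Ch(Z)$. So does $2\lambda(V)=-c_2(V\otimes\C)$. Hence $\lambda(V)=c_2(V')=-\lambda(V')$ for an $SU$-bundle $V'$, and $V\oplus V'$ is string.
\end{proof}

\section{Finite groups and the Tate curve}\label{sec:groups}

\subsection{Trivial twists of Real quasi-elliptic cohomology}

We recall the setting of \cite{HY}. Let $\pi:\Gh\to C_2$ be a graded finite group with kernel $\G$, and let $\alpha\in H^4(B\Gh;\Z)\simeq H^3(B\Gh;\mathbb{T})$. For $g\in\G$, put
\[
C^R(g)=\{\varsigma\in\Gh\mid\varsigma g^{\pi(\varsigma)}\varsigma^{-1}=g\},
\qquad
\Lambda^R(g)=(\R\rtimes_\pi C^R(g))/\langle(-1,g)\rangle.
\]
Pull $\alpha$ back along the map $\Z\rtimes_\pi C^R(g)\to\Gh$, $(j,\varsigma)\mapsto g^j\varsigma$, and integrate over the circle $B\Z$. The result is the transgression
\[
\theta_g(\alpha)\in H^2(BC^R(g);\mathbb{T}_\pi).
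\]

The $\alpha$-twisted Real quasi-elliptic cohomology of a $\Gh$-manifold $X$ is the product, over Real conjugacy classes of elements $g$, of the $\theta_g(\alpha)$-twisted Real $\Lambda^R(g)$-equivariant $K$-theories of $X^g$. Twisted Real Tate $K$-theory is obtained by extending scalars from $\Z[q^{\pm1}]$ to $\Z(\!(q)\!)$. A trivial grading gives the complex theories.

We call the twist of either theory \emph{trivial} if the twisted theory is isomorphic to the untwisted one as a module, naturally in $X$.

\begin{Prop}\label{prop:qell}
The twist of Real quasi-elliptic cohomology by $\alpha$ is trivial if and only if $\theta_g(\alpha)=0$ for all $g\in\G$. The same holds for Real Tate $K$-theory.
\end{Prop}

\begin{proof}
Suppose that $\theta_g(\alpha)=0$. Then $C^R(g)$ has a one dimensional twisted Real representation. The chosen lift of $g$ acts on it by $e^{2\pi ia}$ for some $a\in\R$. Letting $t\in\R$ act by $e^{2\pi iat}$ extends the representation to $\Lambda^R(g)$. Tensoring with it gives the required isomorphism on the factor labelled by $g$.

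Conversely, a natural module isomorphism is multiplication by a twisted class $(\xi_g)_g$ on the point. Evaluate it on $X=\Gh/\langle g\rangle$. The stabilizer in $\Lambda^R(g)$ of the identity coset is the circle $\R/|g|\Z$. So $\xi_g$ restricts to a generator of a free rank one module over $\Z[q^{\pm1/|g|}]$, or over $\Z(\!(q^{1/|g|})\!)$ in the Tate case.

In either case, the lowest coefficient of this restriction is $\pm1$. That coefficient is the dimension of a virtual twisted Real representation of $C^R(g)$. Taking determinants shows that a twisted representation of dimension $d$ forces $d\,\theta_g(\alpha)=0$. Hence $\theta_g(\alpha)=0$.
\end{proof}

\begin{Prop}\label{prop:chern}
If $\alpha$ is the second Chern class of a Real representation $V$, then $\theta_g(\alpha)=0$ for all $g\in\G$.
\end{Prop}

\begin{proof}
The eigenspaces of $g$ in $V$ are preserved by $C^R(g)$. Deforming the eigenvalues to $1$ gives a path of Real representations of $\Z\rtimes_\pi C^R(g)$. It starts at the pullback of $V$ and ends at a representation pulled back from $C^R(g)$. The pullback of $\alpha$ therefore comes from $BC^R(g)$, and its integral over the circle vanishes.
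\end{proof}

\subsection{Unramified cohomology}

Now let the grading be trivial. Let $\Ch(\G)\subset H^4(B\G;\Z)$ be the group of second Chern classes of virtual complex representations. Let $H_{\nr}(\G)$ be the group of classes $\alpha$ with $\theta_g(\alpha)=0$ for all $g$.

Identify $H^4(B\G;\Z)$ with $H^3(\G;\Q/\Z)$. Up to sign, the restriction of $\theta_g$ to a subgroup $H$ of the centralizer of $g$ is Peyre's residue map $\partial_{H,g}$. So $H_{\nr}(\G)$ is his group of unramified classes \cite{Pe}.

Let $W$ be a faithful complex representation of $\G$, and consider the inflation map
\[
H^3(\G;\Q/\Z)\longrightarrow H^3(\C(W)^{\G};\Q/\Z).
\]
We use three facts about it, all valid at every prime.
\begin{itemize}
\item Its kernel is the image of the Chow group $CH^2B\G$, and this image is $\Ch(\G)$ \cite{Pe}.
\item Its image contains $H^3_{\nr}(\C(W)^{\G};\Q/\Z)$ \cite{Sa}.
\item The preimage of that subgroup is $H_{\nr}(\G)$ \cite{Pe}.
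\end{itemize}

\begin{Thm}\label{thm:groups}
Let $\alpha\in H^4(B\G;\Z)$.
\begin{enumerate}
\item[(i)] Let $E$ be the theory of a supersingular curve in characteristic $p$. The string twist of $E$ on $B\G$ by $\alpha$ is trivial if and only if the $p$-primary part of $\alpha$ lies in $\Ch(\G)$.
\item[(ii)] The twist of quasi-elliptic cohomology, or of Tate $K$-theory, by $\alpha$ is trivial if and only if $\alpha\in H_{\nr}(\G)$.
\item[(iii)] We have $\Ch(\G)\subset H_{\nr}(\G)$, with quotient $H^3_{\nr}(\C(W)^{\G};\Q/\Z)$.
\end{enumerate}
\end{Thm}

\begin{proof}
For (i), sufficiency follows from the first statement of Theorem \ref{thm:ell}.

Suppose that the twist is trivial, and let $B_j$ be the finite skeleta of $B\G$. By the Atiyah--Segal completion theorem \cite{AS}, there is a $j\geq5$ such that every class in $K^0(B_j)$ agrees on $B_5$ with a virtual representation. By Theorem \ref{thm:ell}, some multiple $N\alpha$ with $p\nmid N$ restricts on $B_j$ to a second Chern class. Since $H^4(B\G;\Z)\to H^4(B_5;\Z)$ is injective, $N\alpha\in\Ch(\G)$. The $p$-primary part of $\alpha$ is a multiple of $N\alpha$, so it lies in $\Ch(\G)$.

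Part (ii) is Proposition \ref{prop:qell}. Part (iii) follows from Proposition \ref{prop:chern} and the three facts above.
\end{proof}

\begin{Ex}
If $\C(W)^{\G}$ is stably rational, as for abelian groups and symmetric groups, then its unramified cohomology vanishes. In this case quasi-elliptic cohomology and supersingular elliptic cohomology detect the same twists.

For odd $p$, Peyre constructs $p$-groups with $H^3_{\nr}(\C(W)^{\G};\Q/\Z)\neq0$ \cite{Pe}. Each such group has a class $\alpha$ whose twisted quasi-elliptic cohomology is isomorphic to the untwisted theory, while its twist of $TMF$ on $B\G$ is non-trivial.
\end{Ex}

\end{document}
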